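\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\mC}{\mathcal C}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\area}{Area}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of stability]{A short proof of stability of the isoperimetric inequality for the first Laplace eigenvalue on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karpukhin, Nahon, Polterovich and Stern showed that a measure on a closed surface which almost maximizes the first normalized eigenvalue in a conformal class is $W^{-1,2}$--close to a smooth maximizer. We give a short proof of this result, including its quantitative form on the sphere. The comparison maps, originally supplied by min-max theory, are obtained by minimizing one elementary functional, and their regularity follows from a Caccioppoli inequality. The argument uses neither the compactness theory of almost harmonic maps nor a first variation formula for eigenvalues.
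\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Eigenvalues of measures}
Let $M$ be a closed connected surface with a conformal class $\mC$, and set
$$
\Lambda=\Lambda_1(M,\mC)=\sup_{h\in\mC}\lambda_1(M,h)\area(M,h).
$$
The supremum is over smooth metrics, and it is finite \cite{LY}. We fix a background metric $g\in\mC$. Integrals are over $M$ and with respect to $dv_g$ unless indicated otherwise, and $\Delta$ is the nonnegative Laplacian of $g$.

For a nonzero Radon measure $\mu$ without atoms, the first eigenvalue $\lambda_1(\mu)$ is the largest number $\lambda$ such that
\begin{equation}\label{eq:def}
\lambda\int (f-\bar f)^2\,d\mu\leqslant\int|df|^2\qquad\text{for all } f\in C^\infty(M),
\end{equation}
where $\bar f$ is the $\mu$-average of $f$. This agrees with the min-max definition used in \cite{Kok,KNPS}, because every two-dimensional space of functions contains a nonzero function of average zero. We write $\bar\lambda_1(\mu)=\lambda_1(\mu)\mu(M)$ and call $\mu$ \emph{conformally maximal} if $\bar\lambda_1(\mu)=\Lambda$. A measure is \emph{admissible} if the identity map on $C^\infty(M)$ extends to a compact operator $W^{1,2}(M)\to L^2(\mu)$. Since points have zero capacity, admissible measures have no atoms.

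Distances between measures are taken in $W^{-1,2}$, the dual of $W^{1,2}$ with the norm $\|\varphi\|_{W^{1,2}}^2=\int(|d\varphi|^2+\varphi^2)$. We use the dual norm in the form
\begin{equation}\label{eq:dual}
\|\sigma\|^2_{W^{-1,2}}=\sup_{\varphi\in C^\infty(M)}\Big(2\int\varphi\,d\sigma-\|\varphi\|_{W^{1,2}}^2\Big).
\end{equation}

\subsection{Stability in a conformal class}
The stability of the inequality $\bar\lambda_1\leqslant\Lambda$ was established by Karpukhin, Nahon, Polterovich and Stern in two theorems, which together cover all closed surfaces \cite[Theorems 1.2 and 1.9]{KNPS}. The purpose of this paper is to give simpler proofs of both. They are stated in \cite{KNPS} for admissible measures; we only need the absence of atoms.

\begin{theorem}[Stability on the sphere]\label{thm:sphere}
Let $g$ be the round metric of curvature one on $\Sp$, and let $\mu$ be a Radon measure without atoms with $\lambda_1(\mu)=2$. Then for some conformal automorphism $\Phi$ of $\Sp$,
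\begin{equation}\label{eq:sphere}
8\pi-\bar\lambda_1(\mu)\geqslant 2\,\|\Phi_*\mu-dv_g\|^2_{W^{-1,2}(\Sp,g)}.
\end{equation}
\end{theorem}

\begin{theorem}[Stability on other surfaces]\label{thm:main}
Let $M\ne\Sp$, and let $\mu_j$ be probability measures without atoms such that $\bar\lambda_1(\mu_j)\to\Lambda_1(M,\mC)$. Then a subsequence of $\mu_j$ converges strongly in $W^{-1,2}(M,g)$ to a smooth conformally maximal probability measure $\mu$. Moreover, $\mu=\Lambda^{-1}|du|^2dv_g$ for a smooth harmonic map $u\colon M\to\mathbb S^n$.
\end{theorem}

The results of \cite{KNPS} on the second eigenvalue, on rates of convergence for $M\neq\Sp$, and on varying conformal classes are not treated here.

\subsection{Earlier proofs}
Theorem \ref{thm:sphere} is derived in \cite{KNPS} from Hersch's lemma and a Cauchy--Schwarz inequality for the form $\int|df|^2-\lambda_1\int f^2d\mu$. A related estimate for the sum of three reciprocal eigenvalues is given in \cite{WZ}.

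Theorem \ref{thm:main} is much harder. Its original proof uses the min-max theory of Karpukhin and Stern \cite{KS} to attach a sphere-valued map to each $\mu_j$. It then shows that these maps converge strongly, using the analysis of good and bad points from \cite{KNPP} and the regularity of weakly harmonic maps.

The shortest route known to us goes through the recent work of Vinokurov \cite[Theorem 1.1 and Section 1.2]{V2}. He passes to the weak-$*$ limit first, and shows that every maximal measure without atoms is induced by a harmonic map. This gives weak-$*$ convergence to a smooth maximizer, which the estimates of \cite{KNPS} can upgrade to strong convergence. The limit is not known in advance to be admissible, so its first eigenvalue may lie in the essential spectrum. To handle this, Vinokurov computes the Clarke subdifferential of an eigenvalue at the edge of the essential spectrum. He then applies the regularity theory of harmonic maps into the Hilbert sphere developed in \cite{V1}. For admissible maximizers, regularity is also proved in \cite{KS} and, by spectral perturbation theory, in \cite{AS}.

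\subsection{Ideas of the proofs}\label{sec:ideas}
Theorem \ref{thm:sphere} follows by completing a square in \eqref{eq:def}. We use the same test maps as \cite{KNPS}, so this part is a shortening of their argument.

For Theorem \ref{thm:main} we follow \cite{V1,V2} in working with the limit measure $\nu$ and with maps into $\ell^2$. However, we never perturb $\nu$. Instead, we minimize
$$
\int(1-|u|^2)_+^2\qquad\text{subject to}\qquad \int u\,d\nu=0,\quad \int|du|^2\leqslant\Lambda.
$$
If the minimum were positive, then $(1-|u|^2)_+$ would be a conformal factor with normalized eigenvalue greater than $\Lambda$. Hence $|u|\geqslant1$. This observation, Proposition \ref{prop:comparison}, replaces both the min-max theory and the subdifferential calculus. When $\nu$ is maximal, $u$ is an equality case of \eqref{eq:def}, and this forces $\nu$ to be the energy density of a harmonic map. One more application of \eqref{eq:def} gives a Caccioppoli inequality, and hence smoothness.

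The construction has several antecedents. Penalizing $1-|u|^2$ and varying in an additional target direction both occur in \cite{KS}. Separation arguments that produce sums of squares of eigenfunctions go back to \cite{Nad}; see also \cite{Kok,AS}. For other eigenvalue problems, duality with maps into Euclidean or Hilbert space appears in \cite{GHW,Nay}. Passing from a Caccioppoli inequality to higher integrability is classical for energy minimizers \cite{HKL}.

Besides standard facts on Sobolev spaces and linear elliptic equations, we quote three results.
\begin{itemize}
\item \emph{Hersch's lemma} \cite{Her,Lau}. For every nonzero Radon measure $\sigma$ on $\Sp\subset\R^3$ without atoms, there is a conformal automorphism $\Phi$ with $\int\Phi\,d\sigma=0$.
\item \emph{Petrides' inequality} \cite[Theorem 1]{Pet}. If $M\neq\Sp$, then $\Lambda>8\pi$.
\item \emph{Gehring's lemma} \cite[Chapter V, Proposition 1.1]{Gia}. Let $U\subset\R^2$ be open and $0\leqslant F\in L^2(U)$. If $\int_{B_r}F^2\leqslant Cr^{-2}(\int_{B_{2r}}F)^2$ for all concentric disks $B_r\subset B_{2r}\Subset U$, then $F\in L^q_{\rm loc}(U)$ for some $q>2$.
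\end{itemize}
Petrides' inequality serves only to exclude concentration at a point, as it does in \cite{KNPS,V2}. It is a necessary input, since there are always concentrating metrics with $\bar\lambda_1\to8\pi$ \cite{CE}. We do not assume that a maximal metric exists.

\subsection{Plan of the paper}
Section \ref{sec:sphere} contains the basic inequality and the proof of Theorem \ref{thm:sphere}. In Section \ref{sec:qual} we construct the comparison maps, identify the limit of a maximizing sequence, and prove Theorem \ref{thm:main}.

\section{Quantitative stability on the sphere}\label{sec:sphere}

\subsection{Key inequality}
We call a nonzero Radon measure $\nu$ a \emph{Poincar\'e measure} if
\begin{equation}\label{eq:P}
\int|v-\bar v|^2\,d\nu\leqslant\int|dv|^2
\end{equation}
for all smooth functions $v$, where $\bar v$ is the $\nu$-average. By summation, the same then holds for vector-valued $v$. The measure $\lambda_1(\mu)\mu$ is a Poincar\'e measure of mass $\bar\lambda_1(\mu)$ whenever $\lambda_1(\mu)>0$. A map $u$ is \emph{balanced} if $\int u\,d\nu=0$.

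\begin{lemma}\label{lem:key}
Let $\nu$ be a Poincar\'e measure and let $u,v\colon M\to\R^N$ be smooth, with $u$ balanced. Then
\begin{equation}\label{eq:key}
\int\big(2\langle u,v\rangle-|u|^2\big)\,d\nu\leqslant\int|dv|^2.
\end{equation}
\end{lemma}
\begin{proof}
Replacing $v$ by $v-\bar v$ does not change the left-hand side. Now use $2\langle u,v-\bar v\rangle-|u|^2\leqslant|v-\bar v|^2$ and \eqref{eq:P}.
\end{proof}

This is an elementary substitute for the case $k=1$ of \cite[Lemma 2.1]{KNPS}.

\subsection{Proof of Theorem \ref{thm:sphere}}
By Hersch's lemma, choose $\Phi$ so that the inclusion $x\colon\Sp\to\R^3$ is balanced for $\nu=2\Phi_*\mu$. By conformal invariance of the Dirichlet integral, $\nu$ is a Poincar\'e measure of mass $\bar\lambda_1(\mu)$. Take $u=x$ and $v=(1+\varphi)x$ in \eqref{eq:key}. Since $|x|=1$ and $|dx|^2=2$, we get
$$
\bar\lambda_1(\mu)+4\int\varphi\,d\Phi_*\mu\leqslant\int\big(|d\varphi|^2+2(1+\varphi)^2\big)\leqslant 8\pi+4\int\varphi+2\|\varphi\|_{W^{1,2}}^2
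$$
for every smooth $\varphi$. By \eqref{eq:dual}, this is \eqref{eq:sphere}.\qed

\begin{remark}
The constant $2$ in \eqref{eq:sphere} is optimal. Let $m=\mu(\Sp)$. The left-hand side is $2(4\pi-m)$, and testing with constants gives $\|\Phi_*\mu-dv_g\|_{W^{-1,2}}^2\geqslant(4\pi-m)^2/4\pi$ for every $\Phi$. For dumbbell metrics normalized by $\lambda_1=2$, the mass $m$ tends to zero.
\end{remark}

\section{Qualitative stability in a conformal class}\label{sec:qual}

\subsection{Comparison maps}
Let $W^{1,2}(M,\ell^2)$ be the Hilbert space of sequences $u=(u^i)$ with $\sum_i\|u^i\|_{W^{1,2}}^2<\infty$. A measure in $W^{-1,2}$ acts on such maps componentwise.

\begin{proposition}\label{prop:comparison}
For every nonzero Radon measure $\nu\in W^{-1,2}(M)$ there is a map $u\in W^{1,2}(M,\ell^2)$ such that
$$
\int u\,d\nu=0,\qquad \int|du|^2\leqslant\Lambda,\qquad |u|\geqslant1\ \text{ a.e.}
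$$
\end{proposition}
\begin{proof}
Let $K$ be the set of maps with the first two properties. It is closed and convex. It is also bounded, because $\nu\in W^{-1,2}$ and $\nu(M)>0$ give $\|f\|_{W^{1,2}}\leqslant C\|df\|_{L^2}$ whenever $\int f\,d\nu=0$. We minimize $J(u)=\int(1-|u|^2)_+^2$ over $K$.

\emph{The minimum is attained.} Let $u_m$ be a minimizing sequence. Expand $u_m=\sum_{k\geqslant0}\phi_ka_{m,k}$, with $a_{m,k}\in\ell^2$, in an orthonormal eigenbasis $\phi_k$ of $\Delta$. Both $K$ and $J$ are invariant under isometric changes of coordinates in the target. By the Gram--Schmidt process, we may therefore assume that $a_{m,k}\in\R^{k+1}\subset\ell^2$ for all $m,k$. Along a subsequence, each $a_{m,k}$ then converges as $m\to\infty$. The tails are uniformly small:
$$
\sum_{k\geqslant N}|a_{m,k}|^2\leqslant\Lambda/\lambda_N(M,g).
$$
Thus $u_m$ converges strongly in $L^2$, and weakly in $W^{1,2}$, to some $u\in K$. Since $J$ is continuous on $L^2$, the map $u$ is a minimizer.

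\emph{The minimum is zero.} Put $\rho=(1-|u|^2)_+$. Let $f$ be a smooth function with $\int f\,d\nu=0$ and $\int|df|^2=\Lambda$. For $0\leqslant t\leqslant1$, the map
$$
u_t=\big(\sqrt t\,f,\ \sqrt{1-t}\,u\big)\colon M\to\R\oplus\ell^2\cong\ell^2
$$
belongs to $K$, and $|u_t|^2=|u|^2+t(f^2-|u|^2)$. The function $s\mapsto(1-s)_+^2$ has a bounded continuous derivative on $[0,\infty)$, so we may differentiate $J(u_t)$ at $t=0$. The derivative is nonnegative, which means that
\begin{equation}\label{eq:EL}
\int\rho f^2\leqslant\int\rho|u|^2=\int\rho-\int\rho^2.
\end{equation}

Choose smooth positive functions $\rho_m\to\rho$ in $L^2$. Let $f_m$ be a first eigenfunction of the metric $\rho_mg$, shifted by a constant and scaled so that $\int f_m\,d\nu=0$ and $\int|df_m|^2=\Lambda$. By the definition of $\Lambda$,
$$
\lambda_1(M,\rho_mg)\int\rho_m\leqslant\Lambda=\int|df_m|^2\leqslant\lambda_1(M,\rho_mg)\int\rho_mf_m^2.
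$$
The $f_m$ are bounded in $W^{1,2}$, hence in $L^4$. Therefore, by \eqref{eq:EL},
$$
\int\rho_m\leqslant\int\rho_m f_m^2=\int\rho f_m^2+o(1)\leqslant\int\rho-\int\rho^2+o(1).
$$
Letting $m\to\infty$ gives $\rho=0$.
\end{proof}

\subsection{Limits of maximizing sequences}
The next lemma is the non-concentration argument of \cite{Gir} and \cite[Lemmas 2.1 and 3.1]{Kok}. We include its proof for completeness.

\begin{lemma}\label{lem:atoms}
Let $\nu_j$ be Poincar\'e measures without atoms converging weak-$*$ to $\nu$, where $\nu(M)>8\pi$. Then $\nu$ is a Poincar\'e measure without atoms.
\end{lemma}
\begin{proof}
Inequality \eqref{eq:P} passes to the limit. Suppose that $m=\nu(\{p\})>0$. Take smooth logarithmic cut-offs $0\leqslant\psi_k\leqslant1$ with $\psi_k(p)=1$, with supports shrinking to $p$, and with $\int|d\psi_k|^2\to0$. Applying \eqref{eq:P} to $\psi_k$ and letting $k\to\infty$ gives $m-m^2/\nu(M)\leqslant0$. Thus $m=\nu(M)>8\pi$.

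Now fix a large $k$ and embed a neighborhood of the support of $\psi_k$ conformally in $\Sp$. For large $j$, Hersch's lemma lets us choose the embedding $z_j$ so that $\int\psi_kz_j\,d\nu_j=0$. Then \eqref{eq:P} gives
$$
\int\psi_k^2\,d\nu_j\leqslant\int|d(\psi_kz_j)|^2=\int\big(|d\psi_k|^2+\psi_k^2|dz_j|^2\big)\leqslant\int|d\psi_k|^2+8\pi.
$$
Letting $j\to\infty$ and then $k\to\infty$, we get $m\leqslant8\pi$, a contradiction.
\end{proof}

Let $\nu$ be any Poincar\'e measure without atoms. Each point has a neighborhood $U$ with $\nu(U)\leqslant\nu(M)/3$. If $f$ is supported in $U$, then $(\int f\,d\nu)^2\leqslant\frac13\nu(M)\int f^2d\nu$, so \eqref{eq:P} yields
\begin{equation}\label{eq:local}
\int f^2\,d\nu\leqslant\frac32\int|df|^2,\qquad f\in C_0^\infty(U).
\end{equation}
By a partition of unity, the identity on smooth functions extends to a bounded operator $T\colon W^{1,2}(M)\to L^2(\nu)$. In particular, $\nu\in W^{-1,2}$. We apply $T$ componentwise and omit it in integrals against $\nu$. By density, \eqref{eq:P} and \eqref{eq:local} extend to $W^{1,2}(M,\ell^2)$, and so Lemma \ref{lem:key} holds for such maps with the same proof.

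We also need that
\begin{equation}\label{eq:trace}
T(F\circ u)=F\circ Tu\quad\text{for Lipschitz } F\colon\ell^2\to\ell^2.
\end{equation}
This is clear for smooth $u$, since $T$ is the identity on Lipschitz maps. In general, take smooth $u_m\to u$ in $W^{1,2}$. Then $F\circ u_m\to F\circ u$ weakly in $W^{1,2}$, while $F\circ u_m\to F\circ Tu$ in $L^2(\nu)$, and \eqref{eq:trace} follows.

\subsection{Regularity of maximal measures}
The following statement is contained in \cite[Theorem 1.1]{V2}. Here it is deduced directly from Proposition \ref{prop:comparison}.

\begin{proposition}\label{prop:regular}
Let $\nu$ be a Poincar\'e measure without atoms and of mass $\Lambda$. Then $\nu=|du|^2dv_g$ for a smooth balanced map $u\colon M\to\mathbb S^n$ satisfying $\Delta u=|du|^2u$. Moreover, $\lambda_1(\nu)=1$.
\end{proposition}
\begin{proof}
\emph{Step 1: the equation.} Let $w$ be the map given by Proposition \ref{prop:comparison}. Since $|w|\geqslant1$ a.e., the same holds $\nu$-a.e., by \eqref{eq:trace} with $F(y)=(1-|y|)_+$. By \eqref{eq:P},
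$$
\Lambda=\nu(M)\leqslant\int|w|^2d\nu\leqslant\int|dw|^2\leqslant\Lambda,
$$
so $|w|=1$ $\nu$-a.e. Let $u=w/\max(1,|w|)$ be the composition of $w$ with the $1$-Lipschitz projection onto the unit ball. Then $|u|=1$ a.e.\ and $\int|du|^2\leqslant\Lambda$. By \eqref{eq:trace}, $u=w$ $\nu$-a.e., so $u$ is balanced.

For $h\in W^{1,2}(M,\ell^2)$ and $t\in\R$, inequality \eqref{eq:key} with $v=u+th$ gives
$$
\Lambda+2t\int\langle u,h\rangle\,d\nu\leqslant\Lambda+2t\int\langle du,dh\rangle+t^2\int|dh|^2.
$$
Since $t$ is arbitrary,
\begin{equation}\label{eq:weak}
\int\langle du,dh\rangle=\int\langle u,h\rangle\,d\nu.
\end{equation}
Taking $h=\varphi u$ with smooth $\varphi$ shows that $\nu=|du|^2dv_g$. Thus \eqref{eq:weak} is the equation $\Delta u=|du|^2u$. Equality holds in \eqref{eq:P} for $v=u$, so $\lambda_1(\nu)=1$.

\emph{Step 2: higher integrability.} Let $U$ be a conformal coordinate disk on which \eqref{eq:local} holds. Let $\eta\in C_0^\infty(U)$, let $c\in\ell^2$ be a unit vector, and put $v=\eta(u-c)$. We have
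$$
|dv|^2=\big\langle du,d\big(\eta^2(u-c)\big)\big\rangle+|u-c|^2|d\eta|^2,\qquad \langle u,u-c\rangle=\tfrac12|u-c|^2.
$$
Hence \eqref{eq:weak} and \eqref{eq:local} give
$$
\int|dv|^2-\int|u-c|^2|d\eta|^2=\frac12\int|v|^2d\nu\leqslant\frac34\int|dv|^2.
$$
Therefore $\int|dv|^2\leqslant4\int|u-c|^2|d\eta|^2$.

This inequality is conformally invariant, so we may use the Euclidean metric on $U$. Given $B_{2r}\Subset U$, take $\eta$ supported in $B_{2r}$ with $\eta=1$ on $B_r$ and $|\nabla\eta|\leqslant2/r$. Let $a$ be the mean of $u$ over $B_{2r}$, and let $c$ be a unit vector nearest to $a$. Then $|u-c|\leqslant2|u-a|$. The Sobolev--Poincar\'e inequality for each component, followed by Minkowski's inequality, gives
$$
\int_{B_r}|\nabla u|^2\leqslant\frac{64}{r^2}\int_{B_{2r}}|u-a|^2\leqslant\frac C{r^2}\sum_i\Big(\int_{B_{2r}}|\nabla u^i|\Big)^2\leqslant\frac C{r^2}\Big(\int_{B_{2r}}|\nabla u|\Big)^2.
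$$
By Gehring's lemma and the compactness of $M$, $|du|^2\in L^p(M)$ for some $p>1$.

\emph{Step 3: smoothness.} Every solution $f\in W^{1,2}(M)$ of $\Delta f=|du|^2f$ satisfies $\|df\|_{L^2}\leqslant C\|f\|_{L^{2p/(p-1)}}$, by H\"older's inequality. By Rellich's theorem, these solutions form a finite-dimensional space. This space contains all the components of $u$, so $u$ takes values in a finite-dimensional sphere $\mathbb S^n$.

Finally, $\Delta u\in L^p$ implies $u\in W^{2,p}$. If $p<2$, the Sobolev embedding gives $|du|^2\in L^{p/(2-p)}$, which doubles the quantity $1-1/p$. After finitely many repetitions we reach $p\geqslant2$, and then $|du|^2\in L^q$ for all $q<\infty$. So $u\in C^{1,\alpha}$, and $u$ is smooth by the Schauder estimates.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The Poincar\'e measures $\nu_j=\lambda_1(\mu_j)\mu_j$ have masses tending to $\Lambda$. Pass to a subsequence converging weak-$*$ to a measure $\nu$ of mass $\Lambda$. By Petrides' inequality and Lemma \ref{lem:atoms}, Proposition \ref{prop:regular} applies to $\nu$. Thus $\nu=|du|^2dv_g$ is smooth and conformally maximal.

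To obtain strong convergence, we use the single map $u$ as a comparison map for all $j$, with test maps as in \cite[Section 3.3]{KNPS}. The $\nu_j$-averages $a_j$ of $u$ tend to $0$, because $u$ is balanced for $\nu$. For large $j$, put
$$
u_j=u-a_j,\qquad b_j=u_j/|u_j|^2.
$$
Both sequences converge to $u$ in $C^1$, and $u_j$ is balanced for $\nu_j$. Given a smooth $\varphi$, apply \eqref{eq:key} to $\nu_j$, $u_j$ and $v=u_j+\varphi b_j$. Using \eqref{eq:weak} for the cross term, we get
$$
\int|u_j|^2d\nu_j+2\int\varphi\,d\nu_j\leqslant\int|dv|^2\leqslant\Lambda+2\int\varphi\langle u,b_j\rangle\,d\nu+C\|\varphi\|_{W^{1,2}}^2,
$$
with $C$ independent of $j$ and $\varphi$. Replacing $\varphi$ by $\varphi/C$ and using \eqref{eq:dual}, we conclude that
$$
\big\|\nu_j-\langle u,b_j\rangle\nu\big\|_{W^{-1,2}}^2\leqslant C\Big(\Lambda-\int|u_j|^2d\nu_j\Big)\longrightarrow0.
$$
Since $\langle u,b_j\rangle\to1$ uniformly and $\nu$ has bounded density, $\nu_j\to\nu$ in $W^{-1,2}$. Dividing by the masses gives $\mu_j\to\nu/\Lambda$ in $W^{-1,2}$.\qed

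\begin{thebibliography}{KNPP}

\bibitem[AS]{AS} L. Ambrosio and G. Siclari, \emph{A regularity theorem for stationary measures}, arXiv:2606.28211.

\bibitem[CE]{CE} B. Colbois and A. El Soufi, \emph{Extremal eigenvalues of the Laplacian in a conformal class of metrics: the `conformal spectrum'}, Ann. Global Anal. Geom. 24 (2003), 337--349.

\bibitem[Gia]{Gia} M. Giaquinta, \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}, Ann. of Math. Studies 105, Princeton University Press, 1983.

\bibitem[Gir]{Gir} A. Girouard, \emph{Fundamental tone, concentration of density, and conformal degeneration on surfaces}, Canad. J. Math. 61 (2009), 548--565.

\bibitem[GHW]{GHW} F. G\"oring, C. Helmberg and M. Wappler, \emph{The rotational dimension of a graph}, J. Graph Theory 66 (2011), 283--302.

\bibitem[HKL]{HKL} R. Hardt, D. Kinderlehrer and F.-H. Lin, \emph{Stable defects of minimizers of constrained variational principles}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 5 (1988), 297--322.

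\bibitem[Her]{Her} J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B 270 (1970), A1645--A1648.

\bibitem[KNPP]{KNPP} M. Karpukhin, N. Nadirashvili, A. V. Penskoi and I. Polterovich, \emph{Conformally maximal metrics for Laplace eigenvalues on surfaces}, Surveys in Differential Geometry 24, International Press, 2022.

\bibitem[KNPS]{KNPS} M. Karpukhin, M. Nahon, I. Polterovich and D. Stern, \emph{Stability of isoperimetric inequalities for Laplace eigenvalues on surfaces}, arXiv:2106.15043. Numbering refers to the arXiv version.

\bibitem[KS]{KS} M. Karpukhin and D. Stern, \emph{Min-max harmonic maps and a new characterization of conformal eigenvalues}, J. Eur. Math. Soc. 26 (2024); arXiv:2004.04086.

\bibitem[Kok]{Kok} G. Kokarev, \emph{Variational aspects of Laplace eigenvalues on Riemannian surfaces}, Adv. Math. 258 (2014), 191--239.

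\bibitem[Lau]{Lau} R. S. Laugesen, \emph{Well-posedness of Hersch--Szeg\H{o}'s center of mass}, Ann. Math. Qu\'ebec 45 (2021), 363--390.

\bibitem[LY]{LY} P. Li and S.-T. Yau, \emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces}, Invent. Math. 69 (1982), 269--291.

\bibitem[Nad]{Nad} N. Nadirashvili, \emph{Berger's isoperimetric problem and minimal immersions of surfaces}, Geom. Funct. Anal. 6 (1996), 877--897.

\bibitem[Nay]{Nay} S. Nayatani, \emph{First-eigenvalue maximization and inflation of maps}, arXiv:2506.05681.

\bibitem[Pet]{Pet} R. Petrides, \emph{Existence and regularity of maximal metrics for the first Laplace eigenvalue on surfaces}, Geom. Funct. Anal. 24 (2014), 1336--1376.

\bibitem[V1]{V1} D. Vinokurov, \emph{Maximizing higher eigenvalues in dimensions three and above}, arXiv:2506.09328.

\bibitem[V2]{V2} D. Vinokurov, \emph{Eigenvalue optimization via a first-variation formula}, arXiv:2606.31869.

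\bibitem[WZ]{WZ} Z. Wang and Q. Zeng, \emph{Improvements of classical eigenvalue inequalities I: quantitative Hersch-deficit and the joint spectral range on the two-sphere}, arXiv:2609.32443.

\end{thebibliography}
\end{document}
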